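\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{formula}[thm]{Formula}
\newcommand{\rk}{\mathrm{rk}}

\title{Short positive expansions for Tutte polynomials of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kung expanded the Tutte polynomial of a rank-$r$ matroid on $n$ elements, with non-negative integer coefficients, in a frame of $\binom nr$ polynomials. We replace the frame by an explicit basis. The coefficients are still non-negative integers, they are sums over flats, and at most $7\sum_{k<r}n^{1-2^{-k}}$ of them are non-zero. For $2\le r\le n/2$, no basis improves this bound by more than an absolute constant factor. In fixed rank, we find asymptotically how many elements of Kung's frame are needed for a non-negative expansion. We also count the arrays of coefficients that occur: we determine the order of the logarithm of the number of Tutte polynomials in every rank, and its leading constant in every fixed rank.
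\end{abstract}

\maketitle

\section{Introduction}

Here is the Tutte polynomial of the binary projective space $\mathrm{PG}(3,2)$, written as a tableau with the coefficient of $x^iy^j$ in row $i$ and column $j$:
\[
\begin{array}{cccccccccccc}
&21&70&105&105&84&56&35&20&10&4&1\\
21&80&90&45&15\\
31&35\\
11\\
1
\end{array}
\]
It lies in a space of dimension $45$, yet three terms describe it:
\[
T(U_{4,15})+35(xy-x-y)(x-1)+15(xy-x-y)(20+10y+4y^2+y^3).
\]
The numbers $35$ and $15$ count lines and planes. One might put this brevity down to symmetry. However, in every matroid of rank $4$ on $n$ elements, only $O(n^{7/8})$ of the roughly $4n$ available terms can appear, and the exponent $7/8$ is exact. This paper is about how short such expansions can be made and how much information they carry.

\begin{center}***\end{center}

An \emph{$(n,r)$-matroid} is a matroid of rank $r$ on $n$ elements, and $\mathcal T(n,r)$ is the rational span of the Tutte polynomials of these matroids. Starting from the $\gamma$-basis of Bonin and Kung \cite{BK}, Kung \cite{Frame} constructed a spanning set of $\binom nr$ polynomials, the \emph{$\bar\gamma$-frame}, in which every Tutte polynomial has an expansion with non-negative integer coefficients. From it he derived a \emph{flat expansion}, whose coefficients are sums over flats and have both signs. He also remarked that many Tutte polynomials carry information in only a few places.

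The space $\mathcal T(n,r)$ has dimension $r(n-r)+1$. This is proved by Kung \cite{Syz} and by Ferroni and Schr\"oter \cite{FS}, who also give bases in which all Tutte polynomials have integer coordinates. Those coordinates can be negative.

Throughout, $\log$ is the natural logarithm, and
\[
\alpha_k=1-2^{-k},\qquad D(n,r)=\sum_{k=0}^{r-1}n^{\alpha_k},\qquad L=L(n)=\log_2\log_2n .
\]
We write $\asymp$ for equality up to absolute constant factors. Thus $D(n,r)\asymp n^{\alpha_{r-1}}$ for $r\le L$, and $D(n,r)\asymp(r-L+1)n$ for $r\ge L$. Duality interchanges $x$ and $y$, so nothing is lost by assuming $r\le n/2$.

\begin{thm}\label{basis}
\textup{(a)} Let $1\le r\le n$. The polynomial $T(U_{r,n})$ and the integer polynomials $\beta_{k,m}$ of Definition \ref{beta}, for $0\le k<r$ and $k<m\le n-r+k$, form a basis of $\mathcal T(n,r)$. For every $(n,r)$-matroid $M$,
\[
T(M)=T(U_{r,n})+\sum_{k,m}g_{k,m}(M)\,\beta_{k,m},
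\]
where $g_{k,m}(M)$ is a sum of non-negative integers, one for each flat of size $m$. This expansion has at most $7D(n,r)$ non-zero terms.

\textup{(b)} There is an absolute constant $c>0$ such that, for $2\le r\le n/2$ and \textup{every} basis of $\mathcal T(n,r)$, some Tutte polynomial has at least $cD(n,r)$ non-zero coordinates.
\end{thm}

The positivity in (a) is elementary, and the substance of the theorem lies in the two bounds. To state sharp constants, put $t_k=1/(1+\alpha_{k-1})$ and
\[
\kappa_k=\max_{0\le t\le1}t(1-t)^{\alpha_{k-1}}=t_k(1-t_k)^{\alpha_{k-1}}\qquad(k\ge1),
\]
with $0^0=1$. Define $c_0=1$, $c_k=(2\kappa_kc_{k-1})^{1/2}$, and
\begin{equation}\label{Psi}
\Psi_0(\lambda)=-\log(1-e^{-\lambda}),\qquad
\Psi_k(\lambda)=2\Big(\kappa_k\int_\lambda^\infty\Psi_{k-1}(s)\,ds\Big)^{1/2}.
\end{equation}

\begin{thm}\label{frame}
\textup{(a)} The Tutte polynomial of an $(n,r)$-matroid, $r\ge1$, is a non-negative rational combination of at most $7D(n,r)$ elements of the $\bar\gamma$-frame. It is a non-negative integer combination of $O(rn^2\log 2n)$ of them.

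\textup{(b)} Fix $r\ge2$. The least number of frame elements that suffices for a non-negative rational expansion of every Tutte polynomial in $\mathcal T(n,r)$ is
\[
(c_{r-1}+o(1))\,n^{1-2^{1-r}}.
\]
The same expression gives the largest number of non-zero terms in Theorem \ref{basis}\textup{(a)} and in the flat expansion.
\end{thm}

For comparison, the expansion in \cite{Frame} uses on the order of $n^{(r-1)/2}$ frame elements when $M$ has points of sizes $1,2,\ldots,\lfloor\sqrt n\rfloor$ in general position.

Let $N(n,r)$ be the number of distinct Tutte polynomials of $(n,r)$-matroids. Equivalently, it is the number of arrays of coefficients that occur in Theorem \ref{basis}(a).

\begin{thm}\label{count}
\textup{(a)} For $2\le r\le n/2$,
\[
\log N(n,r)\asymp
\begin{cases}
2^r\,n^{1-2^{1-r}}&\text{if }r\le L,\\
(r-L+1)^2\,n\log(n/r)&\text{if }r\ge L.
\end{cases}
\]
\textup{(b)} If $r-L\to\infty$ and $r/n\to0$, then $\log N(n,r)\sim\frac12(r-L)^2n\log(n/r)$.

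\noindent\textup{(c)} For fixed $r\ge2$, $\ \log N(n,r)\sim\Psi_{r-1}(0)\,n^{1-2^{1-r}}$.
\end{thm}

In particular, matroids on $n$ elements have $2^{\Theta(n^3)}$ Tutte polynomials; here only the upper bound is obvious. In rank $2$, the constant $\Psi_1(0)=\pi\sqrt{2/3}$ is that of Hardy and Ramanujan. In rank $3$, we have $c_2=(32/27)^{1/4}$ and $\Psi_2(0)\approx2.55$. The closest earlier count known to us is due to Alon \cite{Alon}. He found $2^{\Omega(\sqrt n\log n)}$ sequences of line sizes of linear spaces, and hence that many Tutte polynomials in rank $3$. Ferroni and Fink \cite{FF} study the convex hull of matroids under all valuative invariants, which is a different way of asking what coefficients can occur.

We construct the basis in Section \ref{sec:basis}, bound the number of sizes of flats in Section \ref{sec:sizes}, and treat the $\bar\gamma$-frame in Section \ref{sec:frame}. The matroids built in Section \ref{sec:boolean} give the bounds valid in all ranks, which are assembled in Section \ref{sec:count}. Sections \ref{sec:heavy} and \ref{sec:iterated} give the constants in fixed rank. We shall often use the identities $1+\alpha_{k-1}=2\alpha_k$ and $\alpha_{k-1}+2^{-k}=\alpha_k$.

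\section{The flat expansion and a positive basis}\label{sec:basis}

Let $M$ be an $(n,r)$-matroid with $r\ge1$, and put $q=(x-1)(y-1)$. We use the coboundary form of the Tutte polynomial (see \cite{BO}),
\begin{equation}\label{cob}
B(M)=(y-1)^rT(M)=\sum_Aq^{r-\rk A}(y-1)^{|A|}=\sum_Xy^{|X|}\chi(M/X;q),
\end{equation}
where $A$ ranges over subsets, $X$ ranges over flats, and $\chi$ is the characteristic polynomial. For a proper flat $X$, write
\[
\bar\chi(M/X;q)=\frac{\chi(M/X;q)}{q-1}=\sum_{i=0}^d(-1)^i\mu_iq^{d-i},\qquad d=r-1-\rk X.
\]
By \cite{Bry}, $\mu_i$ counts the $i$-element faces of the reduced broken-circuit complex of $M/X$. This is a simplicial complex on a set of $n-|X|-1$ elements, so
\begin{equation}\label{mu}
\mu_i\le\binom{n-|X|-1}{i},\qquad \mu_{i+1}\le(n-|X|-1)\mu_i.
\end{equation}

Define the \emph{flat tableau} $(F_{k,m})$, for $0\le k<r$, by
\[
\sum_{X\text{ proper},\ |X|=m}\bar\chi(M/X;q)=\sum_kF_{k,m}\,q^{r-1-k}.
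\]
By \eqref{cob}, this tableau and $T(M)$ determine each other. Let $S_k=S_k(M)$ be the set of sizes of flats of rank at most $k$. Then $F_{k,m}=0$ unless $m\in S_k$. If $m\notin S_{r-2}$, then $F_{r-1,m}$ is the number of hyperplanes of size $m$.

Put $\tau_{k,m}(y)=\sum_{j>k}\binom mj(y-1)^{j-k-1}$. This is monic of degree $m-k-1$ if $m>k$, and zero otherwise. In our indexing, the flat expansion of \cite[Section 9]{Frame} reads as follows.

\begin{formula}\label{flat}
$\displaystyle T(M)=T(U_{r,n})+(xy-x-y)\sum_{k,m}F_{k,m}(x-1)^{r-1-k}\tau_{k,m}(y).$
\end{formula}

\begin{proof}
Compare coefficients of $q^{r-1-k}$ in $(B(M)-y^n)/(q-1)$ to get
\[
\sum_mF_{k,m}y^m=\sum_{\rk A\le k}(y-1)^{|A|}.
\]
The terms of degree at most $k$ in $y-1$ make up the corresponding sum for $U_{r,n}$. The other terms add up to $\sum_mF_{k,m}(y-1)^{k+1}\tau_{k,m}(y)$. Finally, $q-1=xy-x-y$.
\end{proof}

The signs disappear when we shift the variable $q$.

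\begin{dfn}\label{beta}
Let $g_{k,m}(M)$ be the sum, over proper flats $X$ of size $m$, of the coefficient of $z^{r-1-k}$ in $\bar\chi(M/X;z+n-m-1)$. Let
\[
\beta_{k,m}=(xy-x-y)\sum_{l=k}^{r-1}\binom{r-1-k}{l-k}(m+1-n)^{l-k}(x-1)^{r-1-l}\tau_{l,m}(y).
\]
\end{dfn}

\begin{prop}\label{positive}
Theorem \ref{basis}\textup{(a)} holds with $1+\sum_{k<r}|S_k|$ in place of $7D(n,r)$.
\end{prop}

\begin{proof}
The binomial theorem gives
\[
F_{l,m}=\sum_{k\le l}g_{k,m}\binom{r-1-k}{l-k}(m+1-n)^{l-k}.
\]
Substituting this into Formula \ref{flat} gives the expansion. We have $\beta_{k,m}=0$ for $m\le k$. Also $g_{k,m}=0$ unless $m\in S_k$, and $m\in S_k$ forces $m\le n-r+k$.

With $s=n-m-1$, the coefficient of $z^j$ in $\bar\chi(M/X;z+s)$ is
\[
\sum_{i=0}^{d-j}(-1)^i\mu_i\binom{d-i}{j}s^{d-i-j}.
\]
By \eqref{mu}, the terms are non-increasing in absolute value, so the sum is non-negative. Finally, we have $r(n-r)+1$ polynomials whose span contains $\mathcal T(n,r)$. Since this number is the dimension, they form a basis.
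\end{proof}

For example, $\mathrm{PG}(3,3)$ has $130$ lines of size $4$, each with $\bar\chi=q-3=z+32$, and $40$ planes of size $13$. Its Tutte polynomial is therefore
\[
T(U_{4,40})+130\beta_{2,4}+4160\beta_{3,4}+40\beta_{3,13}.
\]

\section{Sizes of flats}\label{sec:sizes}

A \emph{weighting} assigns a real number $u_X\ge0$ to each flat $X$. It is \emph{$b$-spread} if, for every $j$, the flats with sizes in any $j$ consecutive integers have total weight at most $j+b$. This property survives discarding flats and shifting all sizes by the same amount.

\begin{lemma}\label{key}
Let $M$ have at most $n$ elements, and let $0\le j\le k$ and $0\le b\le n$. Let $u$ be a $b$-spread weighting, supported on flats of rank at most $k$, with $u_X\le\upsilon\,n^{k-\rk X}$. Then
\[
\sum_Xu_X\le7n^{\alpha_j}\theta^{2^{-j}},\qquad\text{where }\theta=\upsilon(2n)^{k-j}+b^2/n.
\]
\end{lemma}

\begin{proof}
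We use induction on $j$, keeping $k-j$, and hence $\theta$, fixed. There are at most $n^i$ flats of rank $i$. So when $j=0$, the sum is at most $(k+1)\upsilon n^k\le\theta$.

Let $j\ge1$ and $Q=n^{\alpha_j}\theta^{2^{-j}}$. Then $Q\ge n(b/n)^{2^{1-j}}\ge b$. Delete the loops. Since $j2^{-j}\le\alpha_j$, the empty flat has weight at most
\[
b+\min(1,\theta n^j)\le b+(\theta n^j)^{2^{-j}}\le2Q.
\]
Let $U$ be the total weight of the other flats. For $s\ge0$, those of size greater than $s$ have weight at least $U-b-s$. Integrating over $s$, and applying the induction hypothesis to each contraction $M/e$, we obtain
\[
\tfrac12(U-b)_+^2\le\sum_Xu_X|X|=\sum_e\sum_{X\ni e}u_X\le7n^{1+\alpha_{j-1}}\theta^{2^{1-j}}=7Q^2.
\]
The total weight is thus at most $(3+\sqrt{14})Q\le7Q$.
\end{proof}

Let $w_k(m)=\sum n^{k-\rk X}$, summed over the flats of size $m$ and rank at most $k$. By \eqref{mu},
\begin{equation}\label{Fbound}
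|F_{k,m}|\le w_k(m),\qquad |F_{k,m}|\le\sum_i\binom ni\binom{n-i}{k-i}=2^k\binom nk.
\end{equation}

\begin{cor}\label{tail}
For $0\le j\le k$ and $t>0$, there are at most $7n^{\alpha_j}((2n)^{k-j}/t)^{2^{-j}}$ values $m$ with $w_k(m)\ge t$. In particular, $|S_k|\le7n^{\alpha_k}$.
\end{cor}

\begin{proof}
Give a flat $X$ of rank at most $k$ the weight $n^{k-\rk X}/w_k(|X|)$ if $w_k(|X|)\ge t$, and weight $0$ otherwise. Apply Lemma \ref{key} with $b=0$ and $\upsilon=1/t$.
\end{proof}

Since $|S_0|=1$, we have $1+\sum_{k<r}|S_k|\le7D(n,r)$. This completes the proof of Theorem \ref{basis}(a).

\section{Short expansions in the $\bar\gamma$-frame}\label{sec:frame}

Take a flag of flats $X_0\subset X_1\subset\cdots\subset X_r$ in an $(n,r)$-matroid. Put $\xi_i=|X_i|$, $a_0=\xi_0$, and $a_i=\xi_i-\xi_{i-1}$. The frame element of \cite{Frame} is
\begin{equation}\label{gamma}
\bar\gamma(\underline a)=\frac1{n!}\sum_\pi\sum_{m=0}^n\binom nm(x-1)^{r-\rho_m}(y-1)^{m-\rho_m}.
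\end{equation}
Here $\pi$ ranges over the orderings of the ground set whose initial segments span the flats $X_i$, and $\rho_m$ is the rank of the first $m$ elements. Each ordering belongs to one flag, so $T(M)$ is the sum of the frame elements of all its flags \cite[Theorem 4.3]{Frame}.

We need a version of the formula in \cite[Section 7]{Frame} that displays the powers of $y$. For perfect matroid designs, compare Mphako \cite{Mph}. Put $\nu(\underline a)=\prod_{i=1}^r(n-\xi_{i-1})/a_i$.

\begin{formula}\label{birth}
\[
(y-1)^r\bar\gamma(\underline a)=\frac1{\nu(\underline a)}\sum_{k=0}^rq^{r-k}\prod_{i<k}(n-\xi_i)\sum_{j=0}^k\frac{y^{\xi_j}}{\prod_{i\le k,\,i\ne j}(\xi_j-\xi_i)}.
\]
\end{formula}

\begin{proof}
Let the elements arrive at independent exponential times of rate $1$, and put $y=e^t$. Exactly $m$ arrive by time $t$ with probability $\binom nm(y-1)^my^{-n}$, independently of their order. So the coefficient of $q^{r-k}$ on the left is $y^n$ times the probability that the order has the given flag and the rank at time $t$ is $k$.

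Once the span is $X_i$, it stays there for an exponential time of rate $n-\xi_i$. Independently of that time, it then moves to $X_{i+1}$ with probability $a_{i+1}/(n-\xi_i)$. Thus the flag has probability $1/\nu(\underline a)$. Given the flag, the rank is a pure birth process with distinct rates $\lambda_i=n-\xi_i$. Such a process is in state $k$ at time $t$ with probability
\[
\lambda_0\cdots\lambda_{k-1}\sum_{j\le k}\frac{e^{-\lambda_jt}}{\prod_{i\le k,\,i\ne j}(\lambda_i-\lambda_j)}.\qedhere
\]
\end{proof}

So only the powers $y^{\xi_j}$ occur. The coefficient of $y^{\xi_j}$ has degree $r-j$ in $q$ and positive leading coefficient. At $q=1$, the whole expression is $y^n/\nu(\underline a)$.

\begin{prop}\label{length}
Let $r\ge2$. The least number of terms in a non-negative rational $\bar\gamma$-expansion of $T(M)$ lies between $|S_{r-1}|-|S_{r-2}|$ and $1+\sum_{k<r}|S_k|$. So does the number of non-zero terms in Formula \ref{flat} and in Theorem \ref{basis}\textup{(a)}.
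\end{prop}

\begin{proof}
After multiplication by $(y-1)^r$, the frame elements of the flags of $M$ lie in the span of $y^n$ and the polynomials $(q-1)q^{r-1-k}y^m$ with $k<r$ and $m\in S_k$. Carath\'eodory's theorem for cones gives the upper bound.

If $m\in S_{r-1}\setminus S_{r-2}$, then the coefficient of $y^m$ in $B(M)$ has degree $1$ in $q$. Leading coefficients cannot cancel in a non-negative expansion, so one of its terms has $\xi_{r-1}=m$. This gives the lower bound.

For these $m$, we also have $F_{r-1,m}=g_{r-1,m}>0$. This gives a term in the other two expansions unless $m=r-1$, and the term $T(U_{r,n})$ makes up for that case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frame}\textup{(a)}]
A matroid of rank $1$ has only one flag. For $r\ge2$, the rational statement follows from Proposition \ref{length} and Corollary \ref{tail}.

For the integer statement, we use the pigeonhole argument of Eisenbrand and Shmonin \cite{ES}. Take a non-negative integer expansion with smallest support $\mathcal A$, and write all polynomials in $x-1$ and $y-1$. By \eqref{gamma}, each $n!\,\bar\gamma(\underline a)$ has non-negative integer coefficients. The coefficients of $T(M)$ are at most $2^n$. So the sums of frame elements over subsets of $\mathcal A$ take at most $(2^nn!+1)^{(r+1)(n-r+1)}$ values.

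If this is less than $2^{|\mathcal A|}$, then two disjoint non-empty subsets have the same sum. Trading one for the other until some coefficient vanishes makes the support smaller, a contradiction. Hence $|\mathcal A|=O(rn^2\log2n)$.
\end{proof}

\section{Boolean algebras with multiple points}\label{sec:boolean}

A \emph{Boolean algebra with multiple points} is a direct sum of matroids $U_{1,a}$, called its \emph{points}. Let $1=d_0,d_1,\ldots,d_k$ be positive integers, each dividing the next, and put $J_j=d_j/d_{j-1}$. The \emph{selector} with these parameters has $k$ \emph{levels} of points. Level $j$ has one point of each size $1+id_{j-1}$, for $0\le i<J_j$. A \emph{transversal} is a union of one point from each level.

By mixed-radix notation, the transversals have the sizes $k,k+1,\ldots,k+d_k-1$, once each. The number of elements in level $j$ is
\[
J_j+\binom{J_j}2d_{j-1}\le d_j^2/d_{j-1}.
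\]

\begin{lemma}\label{selector}
\textup{(a)} For fixed $k\ge1$, there is a selector with at most $n$ elements and $d_k\sim c_kn^{\alpha_k}$.

\textup{(b)} Let $n$ be large, $1\le k\le L(n)$, and $h=2^{2^{k-1}}$. There is a selector with $2^{-8}n^{\alpha_k}\le d_k\le n$ that has at most $n/4$ elements, even when each point of level $1$ is replaced by $h$ points of the same size.
\end{lemma}

\begin{proof}
(a) By induction, build the first $k-1$ levels on at most $(1-t_k)n$ elements. Take $J_k$ as large as possible with level $k$ having at most $t_kn$ elements. Then $d_k^2\sim2t_kn\,d_{k-1}\sim2\kappa_kc_{k-1}n^{2\alpha_k}$.

(b) For $1\le j\le k$, let $d_j$ be the largest power of $2$ not exceeding
\[
x_j=2^{j-k-6}\,n\,(hn)^{-2^{-j}}.
\]
The $x_j$ increase with $j$. Also $x_1\ge1$, because $h\le\sqrt n$ and $2^k\le\log_2n$. The enlarged first level has at most $hx_1^2=4^{-k-5}n$ elements. For $j\ge2$, level $j$ has at most $2x_j^2/x_{j-1}=2^{j-k-4}n$ elements. Finally, $x_k=2^{-13/2}n^{\alpha_k}$.
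\end{proof}

Next we make chosen flats lose rank. For a free matroid, the following lemma gives sparse paving matroids, as in Knuth \cite{Knuth}, and certain elementary split matroids \cite{Split}. The \emph{type} of a flat $Z$ is the pair $(\rk Z,|Z|)$. A \emph{cube of dimension $d$} is a family of Tutte polynomials of the form $T_0+\sum_{i\in I}V_i$, for all $I\subseteq\{1,\ldots,d\}$, where the $V_i$ are linearly independent.

\begin{lemma}\label{quotient}
Let $K$ be a matroid of rank greater than $\rho$. Let $\mathcal Z$ be a family of flats with ranks between $1$ and $\rho$, such that the union of any two has rank at least $\rho+2$. For each $\mathcal Y\subseteq\mathcal Z$, there is a rank-$\rho$ matroid $K_{\mathcal Y}$ in which a set $A$ has rank
\begin{itemize}
\item $\rk A-1$, if $\rk A\le\rho$ and $A$ spans a member of $\mathcal Y$;
\item $\min(\rk A,\rho)$, otherwise.
\end{itemize}
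If $\mathcal Z$ has at least $h$ members of each of $d$ types, where $h\ge1$, then these matroids have at least $(1+h)^d$ Tutte polynomials, including a cube of dimension $d$.
\end{lemma}

\begin{proof}
Truncate $K$ to rank $\rho+1$. By submodularity in $K$, two proper flats of the truncation that contain different members of $\mathcal Y$ do not form a modular pair. So the ground set and the flats containing a member of $\mathcal Y$ form a modular cut. Extend by this cut and contract the new element \cite[Section 7.2]{Oxley}. The result is $K_{\mathcal Y}$.

A set of rank at most $\rho$ spans at most one member of $\mathcal Z$. Hence $B(K_{\mathcal Y})=B(K_\emptyset)+\sum_{Z\in\mathcal Y}V_Z$, where
\[
V_Z=(q-1)\sum_{\rk A\le\rho,\ A\text{ spans }Z}q^{\rho-\rk A}(y-1)^{|A|}.
\]
Ordering monomials first by $q$ and then by $y$, the leading term of $V_Z$ is $q^{\rho+1-\rk Z}y^{|Z|}$. So flats of different types give linearly independent polynomials, and we obtain the cube.

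Now order the members of each type, and let $\mathcal Y$ consist of an initial segment of each type. For two different such families, the difference of the sums has a non-zero leading term, coming from the highest type at which they differ.
\end{proof}

\begin{prop}\label{low}
There is an absolute constant $c>0$ with the following property. For large $n$ and $2\le r\le L$, the $(\lfloor3n/4\rfloor,r)$-matroids have at least $\exp(c2^rn^{\alpha_{r-1}})$ Tutte polynomials, including a cube of dimension at least $cn^{\alpha_{r-1}}$.
\end{prop}

\begin{proof}
Take the enlarged selector of Lemma \ref{selector}(b) with $k=r-1$. We add a check digit, in the manner of Graham and Sloane \cite{GS}. Number the points within each level by distinct residues modulo $\lfloor n/2\rfloor$, and add a new one-element point for each residue. Complete each transversal by the new point whose residue is the sum of its numbers.

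The resulting flats have rank $r$, and any two differ in at least two of their $r$ points. There are $h$ of each of $d_k$ types. Apply Lemma \ref{quotient} with $\rho=r$, and add loops.
\end{proof}

In higher rank, we use one selector repeatedly to control many rows of the tableau.

\begin{prop}\label{high}
For every integer $p\ge5$, there is a constant $A$ with the following property. If $L+A\le r\le n/A$, then there is an integer $t=(r-L)/p+O(1)$ such that
\[
\log N(n,r)\ge\Big(1-\frac2p\Big)\binom{p-2}2t^2n\log\frac nr,
\]
and the Tutte polynomials of $(n,r)$-matroids include a cube of dimension at least $(1-2/p)tn$.
\end{prop}

\begin{proof}
Apply Lemma \ref{selector}(b) with $n/p$ in place of $n$ and with $k=\lfloor L\rfloor-1$. This gives a selector with at most $n/(4p)$ elements and $d_k\ge2^{-12}n/p$. Add $s=\lfloor(1-2/p)n/d_k\rfloor=O(p)$ further levels, each with two points of sizes $1$ and $1+d_k$. There are now $\ell=k+s$ levels, and the transversals take at least $(1-2/p)n$ sizes.

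Put $t=\lfloor(r-\ell-1)/p\rfloor$ and $\rho_i=\ell+1+it$. Both $t$ and $n/t$ are large when $A$ is large. Let $M_0$ be the truncation of this Boolean algebra to rank $\rho_0$. For $i=1,\ldots,p$, let $K_i$ be the direct sum of $M_{i-1}$ and a free matroid on a new set $Y_i$ of size $z=\lfloor n/p^2\rfloor$. We obtain $M_i$ from $K_i$ by Lemma \ref{quotient} with $\rho=\rho_i$, using only flats of rank greater than $\rho_{i-1}$. Thus
\begin{equation}\label{agree}
\min(\rk_{M_i},\rho_{i-1})=\min(\rk_{K_i},\rho_{i-1}).
\end{equation}
In particular, the transversals remain flats of rank $\ell$ throughout.

For $i\le3$, we use the empty family. For $i\ge4$, put $w=it+1$. Greedily choose $w$-subsets of $Y_i$ so that any two have a union of size at least $w+2t$. Each choice excludes at most $2^w\binom z{2t}$ sets. So the logarithm of the number chosen is at least
\[
\log\binom zw-\log\Big(2^w\binom z{2t}\Big)\ge(i-2)t\log(n/t)-O_p(t).
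\]
From each chosen set, delete between $0$ and $t-1$ elements, and adjoin a transversal. This gives flats of $K_i$ with ranks from $\rho_{i-1}+1$ to $\rho_i$. The union of any two has rank at least $\ell+w+2=\rho_i+2$.

The number of available types is between $(1-2/p)tn$ and $n^2$. Distribute the chosen sets evenly among these types. Each type then has at least $h_i$ members, where, for large $A$,
\[
\log(1+h_i)\ge(i-2)t\log(n/t)-O_p(t)-2\log n\ge(i-3)t\log(n/r).
\]
Hence, for each fixed $M_{i-1}$, we have at least $(1+h_i)^{(1-2/p)tn}$ choices of $T(M_i)$.

We claim that $T(M_i)$ determines $T(M_{i-1})$. By \eqref{agree}, it determines the polynomial $\sum_G\zeta^{\rk G}v^{|G|}$, summed over subsets $G$ of $K_i$, modulo $\zeta^{\rho_{i-1}}$. Dividing by $(1+\zeta v)^z$ gives the corresponding polynomial for $M_{i-1}$ modulo $\zeta^{\rho_{i-1}}$. All the remaining subsets span $M_{i-1}$, which proves the claim.

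The numbers of choices at the different stages therefore multiply, and $\sum_{i=4}^p(i-3)=\binom{p-2}2$. The last stage provides the cube. Finally, $M_p$ has rank between $r-p$ and $r$, and it has at most
\[
\frac n{4p}+\Big(1-\frac2p\Big)n+2s+\frac np\le n-p
\]
elements. Adding coloops and loops makes it an $(n,r)$-matroid.
\end{proof}

\section{Counting tableaux}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{basis}\textup{(b)} and the lower bounds in Theorem \ref{count}\textup{(a)} and \textup{(b)}]
Fix a basis and a cube of dimension $d$. At least $d$ coordinates are non-constant affine functions on the cube, and each is non-zero on at least half of its vertices. So some vertex has at least $d/2$ non-zero coordinates.

We may assume that $n$ is large, since $N(n,r)\ge2$. Adding loops and coloops multiplies Tutte polynomials by a monomial, so it preserves both distinctness and cubes. Let $A$ be the constant of Proposition \ref{high} for $p=5$, enlarged if necessary. In each of the following ranges, we obtain a cube of dimension $\Omega(D(n,r))$ and the lower bound in Theorem \ref{count}(a).
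\begin{itemize}
\item For $r\le L$, use Proposition \ref{low}.
\item For $L<r<L+A$, use Proposition \ref{low} in rank $\lfloor L\rfloor$.
\item For $L+A\le r\le n/A$, use Proposition \ref{high}.
\item For $n/A<r\le n/2$, use Proposition \ref{high} with size $\lfloor n/2\rfloor$ and rank $\lfloor n/(4A)\rfloor$.
\end{itemize}
For Theorem \ref{count}(b), let $p\to\infty$ in Proposition \ref{high}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{count}\textup{(a)} and \textup{(b)}]
We count flat tableaux row by row. The second inequality in \eqref{Fbound} gives
\[
\log N(n,r)\le(n+1)\big(\tfrac12r^2\log(n/r)+O(r^2)\big).
\]
This suffices when $r>\log n$. So assume $r\le\log n$, in which case $\log(n/r)\sim\log n$.

Fix the number $m_0$ of loops, and let $1\le k<r$. Choose one flat of rank at most $k$ for each size in $S_k$. By Corollary \ref{tail} for $M/e$, each non-loop $e$ lies in at most $7n^{\alpha_{k-1}}$ of them. Thus
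\[
\sum_{m\in S_k}(m-m_0)\le7n^{2\alpha_k}.
\]
By the usual bound for integer partitions, there are $\exp(O(n^{\alpha_k}))$ possibilities for $S_k$.

Put $j=\min(k,\lceil L\rceil)$. Integrating the bound of Corollary \ref{tail} with respect to $\log t$ over $t\ge(2n)^{k-j}$, and using \eqref{Fbound}, we obtain
\[
\sum_{m\in S_k}\log\max(1,|F_{k,m}|)\le W_k,\qquad W_k=(n+1)(k-j)\log(2n)+7\cdot2^jn^{\alpha_j}.
\]
For any $\varepsilon>0$, the number of integer vectors on $S_k$ satisfying this inequality is at most
\[
e^{(1+\varepsilon)W_k}\Big(\sum_{z\in\mathbb Z}\max(1,|z|)^{-1-\varepsilon}\Big)^{|S_k|}.
\]
Hence
\[
\log N(n,r)\le\log(n+1)+\sum_{k=1}^{r-1}\big((1+\varepsilon)W_k+O_\varepsilon(n^{\alpha_k})\big).
\]
For $r\le L$, this is $O(2^rn^{\alpha_{r-1}})$. For $r\ge L$, it is at most
\[
\tfrac12(1+\varepsilon)(r-L)^2n\log n+O_\varepsilon\big((r-L+1)n\log n\big).\qedhere
\]
\end{proof}

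\section{Heavy points}\label{sec:heavy}

In this section and the next, the rank is fixed and implied constants may depend on it. The idea is that most of the variation in the sizes of flats comes from flats that consist of one large point and little else.

We treat two functions together:
\[
f(u)=\min(1,u)\qquad\text{and}\qquad f(u)=(1+u)\log(1+u)-u\log u.
\]
Put $\Phi_0(\lambda)=\sup_{u\ge0}(f(u)-\lambda u)$, and define $\Phi_k$ by the recursion in \eqref{Psi}. For the first function, $\Phi_k(\lambda)=c_k(1-\lambda)_+$. For the second, $\Phi_k=\Psi_k$. In both cases, $\Phi_k$ is non-increasing and integrable on $(0,\infty)$.

Put $b=2n^{1/4}$ and, for $k\ge1$, put $\Delta=n^{\alpha_k-2^{-k-1}}$. Then $b\le2\Delta$. By Lemma \ref{key} with $j=k$, a $b$-spread weighting of the rank-$k$ flats with all weights at most $\upsilon$ satisfies
\begin{equation}\label{crude}
\sum_Xu_X\le7n^{\alpha_k}\upsilon^{2^{-k}}+14\Delta.
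\end{equation}

\begin{prop}\label{heavy}
Fix $k\ge1$. Let $M$ have at most $m$ elements, where $m\le n$. Let $u$ be a $b$-spread weighting of its rank-$k$ flats, and let $\lambda\ge0$. Then
\[
\sum_X\big(f(u_X)-\lambda u_X\big)\le\Phi_k(\lambda)\,m^{\alpha_k}+o(n^{\alpha_k}),
\]
uniformly in $M$, $m$, $u$, and $\lambda$.
\end{prop}

\begin{proof}
For $k=0$ and $\lambda>0$, the inequality holds with no error term. We use induction on $k$. Delete the loops, and fix $\delta>0$. We divide the rank-$k$ flats into three kinds.

\emph{Small flats} have size at most $2\delta n^{\alpha_k}$. Their total weight is at most $3\delta n^{\alpha_k}$ for large $n$. Those with $u_X\le n^{-2k}$ contribute $o(1)$ to $\sum f(u_X)$. The rest fall into $O(\log n)$ classes $2^{i-1}<u_X\le2^i$. In class $i$, we have $f(u)/u=O((1+|i|)\min(1,2^{-i}))$. By \eqref{crude}, the small flats contribute
\[
O\Big(n^{\alpha_k}\sum_{i\in\mathbb Z}(1+|i|)\min(1,2^{-i})\min(\delta,2^{i/2^k})+\Delta\log^2n\Big).
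\]
The series tends to $0$ with $\delta$, by dominated convergence.

\emph{Diffuse flats} are the non-small flats $X$ with $|X\setminus P|>\Delta$ for every point $P\subseteq X$. They occur only for $k\ge2$. Each contains at least $\delta n^{\alpha_k}\Delta$ ordered pairs of non-parallel elements. Contract such a pair. The flats containing it have $\sum f(u_X)=O(n^{\alpha_{k-2}}\log n)$, by induction if $k\ge3$, and because $u_X\le1+b$ if $k=2$. Since $2+\alpha_{k-2}=2\alpha_k+\alpha_{k-1}$, the diffuse flats contribute
\[
O\Big(\frac{n^{2+\alpha_{k-2}}\log n}{\delta n^{\alpha_k}\Delta}\Big)=o(n^{\alpha_k}).
\]

It remains to treat the other flats. Call a point \emph{heavy} if its size is at least $\delta n^{\alpha_k}$. List the heavy points $P_1,\ldots,P_J$ in non-increasing order of size, and let $m_1$ be their total size. Then $J\le n^{2^{-k}}/\delta$, so $J\Delta=o(n)$. For large $n$, each remaining flat contains exactly one heavy point and at most $\Delta$ other elements.

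Let $U_j$ be the total weight of the remaining flats that contain $P_j$. Since $u$ is $b$-spread, $\sum_{i\ge j}U_i\le|P_j|+3\Delta$. Summing over $j$ gives
\[
\sum_jjU_j\le m_1+3J\Delta.
\]
Now contract $P_j$ and delete the other heavy points. The remaining flats through $P_j$ become distinct flats of rank $k-1$ in a matroid with at most $m-m_1$ elements. For $\eta>0$, apply the induction hypothesis to them with $\lambda+\eta j$ in place of $\lambda$. The contribution of all the remaining flats to $\sum(f(u_X)-\lambda u_X)$ is then at most
\[
\eta\sum_jjU_j+(m-m_1)^{\alpha_{k-1}}\sum_{j\ge1}\Phi_{k-1}(\lambda+\eta j)+J\cdot o(n^{\alpha_{k-1}}).
\]
This is at most
\[
\eta(m_1+3J\Delta)+\frac{(m-m_1)^{\alpha_{k-1}}}{\eta}\int_\lambda^\infty\Phi_{k-1}+o(n^{\alpha_k}),
\]
where the error does not depend on $\eta$. Take the infimum over $\eta$, and use $m_1(m-m_1)^{\alpha_{k-1}}\le\kappa_km^{2\alpha_k}$. We get $\Phi_k(\lambda)m^{\alpha_k}+o(n^{\alpha_k})$. Now let $\delta\to0$.
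\end{proof}

\begin{proof}[Proof of Theorem \ref{frame}\textup{(b)}]
Put $k=r-1$. By Corollary \ref{tail} and Proposition \ref{length}, each of the three numbers of terms equals the number of sizes of hyperplanes, up to an error $O(n^{\alpha_{k-1}})$.

Give each hyperplane the reciprocal of the number of hyperplanes of its size as its weight. Proposition \ref{heavy}, with the first function $f$ and $\lambda=0$, shows that there are at most $(c_k+o(1))n^{\alpha_k}$ sizes. To attain this, truncate the selector of Lemma \ref{selector}(a) to rank $r$, and add loops.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{count}\textup{(c)}]
Again put $k=r-1$. Outside the columns indexed by $S_{k-1}$, the flat tableau records only the number of hyperplanes of each size. The positions and entries of the exceptional columns can be chosen in $\exp(O(n^{\alpha_{k-1}}\log n))$ ways. So it suffices to count multisets of hyperplane sizes.

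Cut the integers into blocks of length $a=\lfloor n^{1/4}\rfloor$. Let $H_i$ be the number of hyperplanes with size in block $i$, and give each of these the weight $a/H_i$. This weighting is $b$-spread, and its total weight is $a$ times the number of occupied blocks. By \eqref{crude}, there are $O(n^{\alpha_k-1/8})$ occupied blocks. Hence there are $\exp(o(n^{\alpha_k}))$ possible sequences $(H_i)$.

Take the second function $f$. For each possible sequence, the number of multisets is at most
\[
\prod_i\binom{H_i+a}{H_i}\le\exp\sum_{H_i>0}H_if(a/H_i)=\exp\sum_Xf(u_X).
\]
By Proposition \ref{heavy}, the exponent is at most $(\Psi_k(0)+o(1))n^{\alpha_k}$.
\end{proof}

\section{Iterated partitions}\label{sec:iterated}

We first construct arrays of numbers that nearly attain the bound in Proposition \ref{heavy}. We then realize them by matroids.

\begin{dfn}
A \emph{$1$-fold partition} of a real number $n$ is a non-empty list of positive integers with sum at most $n$. For $k\ge2$, a \emph{$k$-fold partition} of $n$ is a non-empty list of positive integers with sum at most $t_kn$, each carrying a $(k-1)$-fold partition of $(1-t_k)n$.
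\end{dfn}

We view a $k$-fold partition as a rooted tree of depth $k$ whose non-root vertices are labelled. Vertices at depth $d$ have \emph{level} $k+1-d$. The labels of a set of siblings at level $j$ have sum at most $n_j$, where the numbers $n_j$ depend only on $n$ and $k$, and $n_1+\cdots+n_k=n$.

The \emph{spectrum} is the multiset of the sums of labels along the paths from the root to the leaves. The partition is \emph{$\Gamma$-bounded} if each set of siblings at level $j$ has at most $\Gamma n^{2^{-j}}$ members, with labels at most $\Gamma n^{\alpha_j}$.

For $\lambda>0$, put $v_k=-\Psi_k'$ and $E_k=\Psi_k+\lambda v_k$. These functions are positive and continuous, and $\Psi_k$ decays exponentially.

\begin{lemma}\label{partitions}
Fix $k\ge1$ and $\lambda,\varepsilon>0$. There is a constant $\Gamma\ge1$ such that, for large $n$, the $\Gamma$-bounded $k$-fold partitions of $n$ have at least $\exp((E_k(\lambda)-\varepsilon)n^{\alpha_k})$ distinct spectra with all members at most $v_k(\lambda)n^{\alpha_k}-1$.
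\end{lemma}

\begin{proof}
Put $\eta=\Psi_k(\lambda)/(2\kappa_k)$, so that $\int_\lambda^\infty\Psi_{k-1}=\kappa_k\eta^2$. Differentiating \eqref{Psi} gives $v_k(\lambda)=\Psi_{k-1}(\lambda)/\eta$. Direct integration, by parts in the second case, gives
\[
\int_0^\infty v_{k-1}(\lambda+\eta s)\,ds=v_k(\lambda),\qquad
\int_0^\infty s\,v_{k-1}(\lambda+\eta s)\,ds=\kappa_k.
\]
Hence
\[
\int_0^\infty E_{k-1}(\lambda+\eta s)\,ds=2\kappa_k\eta+\lambda v_k(\lambda)=E_k(\lambda).
\]
Truncate these integrals and pass to Riemann sums. We find $\delta>0$ and numbers $\lambda_i=\lambda+\eta i\delta$, for $1\le i\le p$, such that
\begin{gather*}
\delta\sum_iv_{k-1}(\lambda_i)<v_k(\lambda),\qquad \delta^2\sum_ii\,v_{k-1}(\lambda_i)<\kappa_k,\\
\delta\sum_iE_{k-1}(\lambda_i)>E_k(\lambda)-\varepsilon/2.
\end{gather*}

Put $\zeta=((1-t_k)n)^{\alpha_{k-1}}$ and $H=\lfloor\delta n^{\alpha_k}/\zeta\rfloor$. Starting at $1$, lay down consecutive intervals of integers $I_p,I_{p-1},\ldots,I_1$, with $|I_i|=\lfloor H\zeta v_{k-1}(\lambda_i)\rfloor$. For large $n$, they end below $v_k(\lambda)n^{\alpha_k}-1$. The top-level list will have $H$ labels from each interval. However these are chosen, their sum is at most
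\[
H\sum_ii\,|I_i|\le\kappa_kn^{2\alpha_k}/\zeta=t_kn.
\]

If $k=1$, choose any multiset of $H$ labels from each $I_i$. For the second function $f$ of Section \ref{sec:heavy}, we have $f(v_0(\lambda))=E_0(\lambda)$. By Stirling's formula, the number of choices in $I_i$ is therefore $\exp(H(E_0(\lambda_i)+o(1)))$.

If $k\ge2$, cut from $I_i$ a family of $H$ disjoint intervals of $\lfloor\zeta v_{k-1}(\lambda_i)\rfloor$ integers each. Use their left endpoints as labels. To each label attach, independently, one of the $(k-1)$-fold partitions of $(1-t_k)n$ given by induction for $\lambda_i$ and a small $\varepsilon'$. Each shifted spectrum stays within its own interval, so different choices of spectra give different results.

In either case, the logarithm of the number of spectra is at least
\[
H\zeta\sum_i(E_{k-1}(\lambda_i)-\varepsilon').
\]
This is large enough when $\varepsilon'$ is small. Only finitely many $\lambda_i$ are used, so a single $\Gamma$ works.
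\end{proof}

The next lemma is a simple case of the erection of geometries \cite{Crapo}.

\begin{lemma}\label{merge}
Let $K$ have rank greater than $d$, where $d\ge1$. Let $Z_i$ be proper flats of rank at least $d$ whose pairwise intersections have rank less than $d$. Then there is a matroid of rank $d+1$ whose hyperplanes are the $Z_i$ and the rank-$d$ flats of $K$ contained in no $Z_i$.
\end{lemma}

\begin{proof}
Take as flats the proposed hyperplanes, the ground set, and the flats of $K$ of rank less than $d$. This family is closed under intersection. Every rank-$d$ flat of $K$ lies in exactly one proposed hyperplane. So the proposed hyperplanes containing a flat of rank $d-1$ partition its complement. Flats of smaller rank have the same covers as in $K$. Thus the flat axioms hold.
\end{proof}

\begin{lemma}\label{realize}
Fix $k\ge1$ and $\Gamma\ge1$. For large $n$, there is an integer $n^*\le n+O(n/\log n)$ with the following property. For every $\Gamma$-bounded $k$-fold partition of $n$, there is an $(n^*,k+1)$-matroid whose number of hyperplanes of size $m$ equals the multiplicity of $m$ in the spectrum, for all but $O(n^{\alpha_{k-1}}\log^kn)$ values of $m$.
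\end{lemma}

\begin{proof}
For each level $j$, we prepare a supply of disjoint sets, called \emph{atoms}. Let $z$ be the largest power of $2$ not exceeding $n^{\alpha_j}/\log n$, and put $R=\lceil\Gamma n^{2^{-j}}\rceil$. Take $\lfloor n_j/z\rfloor+R$ atoms of size $z$, and $2R$ atoms of each of the sizes $1,2,4,\ldots,z/2$. Their total size is at most $n_j+O(n/\log n)$.

Write the label of each level-$j$ vertex $v$ as a multiple of $z$ plus distinct smaller powers of $2$. This uses $O(\log n)$ summands. We choose a set $P_v$ of atoms with these sizes, so that the sets of siblings are disjoint and any two sets share at most one atom.

This can be done greedily, one atom at a time. At least $R$ atoms of the required size are unused by $v$ and its siblings. Each atom lies in at most one set from each family of siblings, and there are at most $\Gamma^kn^{2^{-j}-2^{-k}}$ such families. So only $O(n^{2^{-j}-2^{-k}}\log^2n)$ atoms lie in an earlier set together with an atom already in $P_v$. For large $n$, this is less than $R$.

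Let $X_v$ be the union of the atoms chosen along the path from the root to $v$. We construct matroids $M_d$ of rank $d+1$ in which the sets $X_v$ at depth $d$ are distinct hyperplanes. Start with $M_0=U_{1,1}$, whose hyperplane is the empty set.

Given $M_{d-1}$, let $K_d$ be its direct sum with the Boolean algebra whose points are the atoms of level $k+1-d$. The sets $X_v$ at depth $d$ are proper flats of $K_d$ of rank at least $d$. For two siblings, the intersection is the set of their parent, which has rank $d-1$. For two non-siblings, the intersection consists of a flat of $M_{d-1}$ of rank at most $d-2$ and at most one new atom. So Lemma \ref{merge} gives $M_d$.

The hyperplanes of $M_k$ that come from leaves have the spectrum as their multiset of sizes. Every other hyperplane is a flat of $M_{k-1}$ together with at most $k$ atoms of level $1$. By Corollary \ref{tail}, the flats of the rank-$k$ matroid $M_{k-1}$ have $O(n^{\alpha_{k-1}})$ sizes. The atoms have $O(\log n)$ sizes, and the lemma follows.
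\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{count}\textup{(c)}]
Put $k=r-1$. Apply Lemma \ref{realize} to the partitions of Lemma \ref{partitions}. The last row of the flat tableau counts hyperplanes, except in $O(n^{\alpha_{k-1}})$ places. So it gives the multiplicities in the spectrum, except in $O(n^{\alpha_{k-1}}\log^kn)$ places.

Each multiplicity is at most $(2n)^k$. Hence a single Tutte polynomial arises from at most
\[
\exp(O(n^{\alpha_{k-1}}\log^{k+1}n))=\exp(o(n^{\alpha_k}))
\]
spectra. Use partitions of $(1-\varepsilon)n$, and add loops to reach exactly $n$ elements. Since $E_k\ge\Psi_k$, we obtain
\[
\log N(n,r)\ge(\Psi_k(\lambda)-\varepsilon)((1-\varepsilon)n)^{\alpha_k}-o(n^{\alpha_k}).
\]
Now let $\varepsilon$ and $\lambda$ tend to $0$.
\end{proof}

\section{Weights of codes and two remaining questions}

Shi, Zhu, Sol\'e, and Cohen \cite{SZSC} studied the largest number of distinct weights in a linear code of given length and dimension. The support of a codeword is the complement of a flat, and a truncated selector is representable over every sufficiently large field. So the proof of Theorem \ref{frame}(b) also shows the following. For fixed dimension $r\ge2$ and length $n$, the largest number of weights, over all finite fields, is $(c_{r-1}+o(1))n^{1-2^{1-r}}$.

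Two questions are not settled here. First, the sharp count in Theorem \ref{frame}(b) allows rational coefficients. For integer coefficients in the $\bar\gamma$-frame, as opposed to the basis of Theorem \ref{basis}, we have only that lower bound and the polynomial upper bound of Theorem \ref{frame}(a). Second, Theorem \ref{count} gives the order of $\log N(n,r)$ in every rank, but not the leading constant when $r$ is proportional to $n$, or when $r\to\infty$ with $r-L$ bounded above.

\end{document}
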